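# An elementary proof that the free metabelian group of rank two fails the congruence subgroup property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Ezra proved that the free metabelian group Φ on two generators does not have the congruence subgroup property. We give a self-contained proof of about a page, which exhibits an explicit noncongruence subgroup of Aut(Φ). The obstruction is that $S_4$ is not metabelian. The proof uses no profinite groups, no Magnus embedding and no prior result on the congruence subgroup problem. A separate short argument recovers the known exact congruence levels.

## 1. Introduction

Let $F$ be the free group on $x,y$. Put $\Phi=F/F''$ and $\Gamma=\operatorname{Aut}(\Phi)$. For a characteristic subgroup $K$ of finite index in $\Phi$, let

$$\Gamma[K]=\ker\big(\Gamma\to\operatorname{Aut}(\Phi/K)\big).$$

The group $\Phi$ has the *congruence subgroup property* (CSP) if every subgroup of finite index in $\Gamma$ contains some $\Gamma[K]$.

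**Theorem 1** (Ben-Ezra [BE]). *The group $\Phi$ does not have the CSP.*

### Previous proofs

We know of three proofs. Each also gives finer information than Theorem 1.

1. Ben-Ezra [BE] shows that the congruence topology of $\operatorname{Out}(\Phi)\cong GL_2(\mathbb Z)$ is the classical one, and then quotes the failure of the CSP for $\mathbb Z^2$. He uses Romanovskii's version of the Magnus embedding, the triviality of the centre of the profinite completion $\widehat\Phi$, and a determinant computation over group rings.

2. Chen and Deligne [CD, §5.1] obtain the same comparison of topologies from an analysis of $\operatorname{Out}(\widehat\Phi)$, using completed group algebras and a profinite Magnus embedding.

3. Ben-Ezra and Lubotzky [BL, §3] give the shortest of the three proofs. They show that the congruence kernel of $\Phi$ is the free profinite group $\widehat F_\omega$ of countable rank. They first pass to $\operatorname{Out}(\Phi)$, using the triviality of the centre of $\widehat\Phi$ and Bachmuth's isomorphism $\operatorname{Out}(\Phi)\cong GL_2(\mathbb Z)$ [Ba]. They then observe that the classical congruence kernel acts on $\widehat\Phi$ through an abelian group. They conclude by the Mel'nikov–Lubotzky theorem that the classical kernel is $\widehat F_\omega$, together with results on normal subgroups of $\widehat F_\omega$.

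Even when cut down to give only Theorem 1, the third argument needs to know that the classical congruence kernel is nonabelian. This is stronger than the failure of the CSP for $\mathbb Z^2$. So all three proofs rest on a prior solution of the classical problem.

### What is new

Our contribution is a direct proof of Theorem 1. For each $K$ we write down two automorphisms generating a group $P$. This group acts on $\Phi/K$ through a metabelian group, yet it maps onto $S_4$ under a homomorphism that does not depend on $K$.

The group $P$ replaces the congruence kernel, and one congruence between $2\times2$ matrices replaces the structure theory of that kernel. None of the auxiliary results listed above is needed. Section 2 contains the whole proof.

The ingredients have known sources:

- The observation in Step 3, that automorphisms fixing $[x,y]$ and acting trivially on the abelianization commute, is taken from [BL], as is the choice of $\alpha$ and $\beta$.
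- Splitting a level into coprime factors, to obtain commuting powers of elementary matrices, is a familiar device for subgroups of the modular group; see [H] and [SW].
- Sanov's lemma [S] is classical. We include its proof.

Section 3 is not needed for Theorem 1. It gives a short new proof of the finer statement, due to [BE] and [CD], that the two congruence topologies agree with explicit levels.

**Notation.** We write $[g,h]=ghg^{-1}h^{-1}$ and $c=[x,y]$, and keep the same letters for images in quotient groups. The action on $\Phi/\Phi'=\mathbb Z^2$ is denoted by $\rho:\Gamma\to GL_2(\mathbb Z)$.

## 2. Proof of Theorem 1

Define automorphisms of $F$, and hence of $\Phi$, by

$$\alpha:\ x\mapsto x,\ \ y\mapsto yx^2,\qquad\qquad \beta:\ x\mapsto xy^2,\ \ y\mapsto y.$$

Both fix $c$, because $[x,yx^k]=[x,y]=[xy^k,y]$ for all $k$. Their matrices are

$$A=\rho(\alpha)=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad B=\rho(\beta)=\begin{pmatrix}1&0\\2&1\end{pmatrix}.$$

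**Lemma** (Sanov). *The group $L=\langle A,B\rangle$ is free on $A,B$ and has finite index in $GL_2(\mathbb Z)$.*

*Proof.* Let $U$ and $V$ be the sets of column vectors $(a,b)$ with $|a|>|b|$ and with $|a|<|b|$ respectively. For $k\ne0$ we have $A^kV\subseteq U$ and $B^kU\subseteq V$. Every nontrivial reduced word in $A,B$ is conjugate to one that begins and ends with a nonzero power of $A$. Such a word maps $V$ into $U$, so it is not the identity. Thus $L$ is free on $A,B$.

Let $M\in SL_2(\mathbb Z)$ with $M\equiv I\pmod 2$. In the coset $LM$, choose a matrix whose first column $(a,b)$ minimizes $|a|+|b|$. Here $a$ is odd and $b$ is even. If $b\ne0$, then left multiplication by one of $A^{\pm1}$ (if $|a|>|b|$) or one of $B^{\pm1}$ (if $|a|<|b|$) decreases $|a|+|b|$. So $b=0$, the chosen matrix is $\pm A^k$, and $M\in\pm L$. Hence $\pm L$ has finite index, and so does $L$. ∎

By the lemma there is a homomorphism

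$$\theta:L\to S_4,\qquad A\mapsto(1\,2\,3),\quad B\mapsto(3\,4),$$

and the subgroup

$$\Delta=\rho^{-1}(\ker\theta)$$

has finite index in $\Gamma$. We show that **$\Delta$ contains no $\Gamma[K]$.**

Let $K$ be characteristic of finite index in $\Phi$, and put $G=\Phi/K$. Write $|G|=rs$, where $r$ is prime to $3$ and $s$ is a power of $3$. Put

$$P=\langle\alpha^r,\beta^s\rangle\le\Gamma .$$

**Step 1: $P''\not\le\Delta$.** The homomorphism $\theta\rho$ sends $\alpha^r$ to $(1\,2\,3)^{\pm1}$ and $\beta^s$ to $(3\,4)$. These permutations generate $S_4$. Hence $\theta\rho(P'')=S_4''$, which is the Klein four-group and so is nontrivial.

**Step 2: $P'$ acts trivially on $G/G'$.** The group $G/G'$ is a quotient of $\mathbb Z^2/rs\,\mathbb Z^2$, and

$$A^rB^s=\begin{pmatrix}1+4rs&2r\\2s&1\end{pmatrix}\equiv\begin{pmatrix}1&2r\\2s&1+4rs\end{pmatrix}=B^sA^r\pmod{rs}.$$

So the two generators of $P$ commute on $G/G'$.

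**Step 3: $P''\le\Gamma[K]$.** Let $\sigma,\tau\in P'$ and $g\in G$. By Step 2, $\sigma(g)=gu$ and $\tau(g)=gv$ for some $u,v\in G'$. Since $\sigma$ fixes $c$ and $G'$ is abelian,

$$\sigma(gcg^{-1})=g\,ucu^{-1}g^{-1}=gcg^{-1}.$$

The conjugates of $c$ generate $G'$, so $\sigma$ fixes $G'$ pointwise. The same holds for $\tau$. Therefore

$$\sigma\tau(g)=guv=gvu=\tau\sigma(g).$$

Thus any two elements of $P'$ commute on $G$, which means that $P''\le\Gamma[K]$.

Steps 1 and 3 give $\Gamma[K]\not\le\Delta$. This proves Theorem 1. ∎

**Remark.** The proof applies word for word to $F/R$ for any characteristic subgroup $R$ of $F$ with $F''\le R\le F'$. The case $R=F'$ is the classical failure of the CSP for $\mathbb Z^2$.

## 3. Complement: the exact level

The following statement is due to Ben-Ezra [BE] for a cofinal family of subgroups $K$, and to Chen and Deligne [CD] in general.

**Theorem 2.** *Let $K$ be characteristic of finite index in $\Phi$, and let $e$ be the exponent of $\Phi/K$. Then $\rho(\Gamma[K])$ contains every $M\in SL_2(\mathbb Z)$ with $M\equiv I\pmod e$.*

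Identity (2) below is the determinant formula of [BE], whose method goes back to [Ba]. The new step is to apply it in an auxiliary quotient $E$ of $\Phi$, where the error terms are the values of an alternating form.

*Proof.* Let $\Lambda=\mathbb Z[X^{\pm1},Y^{\pm1}]$ act on the abelian group $\Phi'$ by $u^X=xux^{-1}$ and $u^Y=yuy^{-1}$. The map $p\mapsto c^p$ is an isomorphism $\Lambda\to\Phi'$. Indeed, $F'$ is the fundamental group of the square grid in the plane, so $\Phi'=F'/F''$ is the first homology of the grid. The boundaries $c^{X^iY^j}$ of the unit squares form a basis of this homology group.

Direct expansion gives, for $p,q,t\in\Lambda$,

$$c^txc^{-t}=c^{(1-X)t}x,\qquad c^tyc^{-t}=c^{(1-Y)t}y,\tag{1}$$

$$[c^px,\,c^qy]=c^{\,1+(1-Y)p-(1-X)q}.\tag{2}$$

We also use two identities that hold in every group:

$$[ab,z]=a[b,z]a^{-1}\,[a,z],\qquad [z,ab]=[z,a]\,a[z,b]a^{-1}.\tag{3}$$

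*An alternating form.* Let $J$ be the ideal of $\Lambda$ with $c^J=K\cap\Phi'$. Put

$$J_0=(1-X)J+(1-Y)J,\qquad E=\Phi/c^{J_0}.$$

By (1), the image of $K\cap\Phi'$ is central in $E$. For $g,h\in\Phi$, let $\omega(g,h)$ be the image of $[g^e,h]$ in $E$. It is central, because $g^e\in K$.

By (3), $\omega$ is multiplicative in $h$. It is also multiplicative in $g$, by (3) and because $(g_1g_2)^e$ differs from $g_1^eg_2^e$ by an element of $K\cap\Phi'$. Finally, $\omega(g,g)=1$. So $\omega$ is an alternating bilinear form on $\Phi/\Phi'=\mathbb Z^2$. Writing bars for images in $\mathbb Z^2$, we obtain

$$\omega(g,h)=\omega(x,y)^{\det(\bar g,\bar h)}.\tag{4}$$

*Lifting $M$.* The automorphisms $(x,y)\mapsto(x,yx)$ and $(x,y)\mapsto(xy,y)$ fix $c$, and their matrices generate $SL_2(\mathbb Z)$. So $M=\rho(\sigma)$ for some $\sigma\in\Gamma$ that fixes $c$. Since $M\equiv I\pmod e$, we can write

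$$\sigma(x)=ug^e,\qquad\sigma(y)=vh^e,\qquad u=c^px,\quad v=c^qy,$$

with $g,h\in\Phi$ and $p,q\in\Lambda$. By (3) and (4), in $E$ we have

$$c=[ug^e,vh^e]=[u,v]\;\omega(g,vh^e)\;\omega(h,u)^{-1}=[u,v]\;\omega(x,y)^k,$$

where $k=\det(\bar g,\bar y+e\bar h)+\det(\bar x,\bar h)$. But

$$1=\det M=\det(\bar x+e\bar g,\ \bar y+e\bar h)=1+ek,$$

so $k=0$. Hence $[u,v]=c$ in $E$.

*The conjugating element.* By (2), it follows that $(1-Y)p-(1-X)q\in J_0$. So there are $p_0,q_0\in J$ with

$$(1-Y)(p-p_0)=(1-X)(q-q_0).$$

The elements $1-X$ and $1-Y$ are coprime in the unique factorization domain $\Lambda$. Hence $p-p_0=(1-X)t$ and $q-q_0=(1-Y)t$ for some $t\in\Lambda$.

The elements $c^{p_0},c^{q_0},g^e,h^e$ all lie in $K$. By (1), $\sigma$ therefore acts on $\Phi/K$ as conjugation by $c^t$. Composing $\sigma$ with conjugation by $c^{-t}$ gives an element of $\Gamma[K]$ with matrix $M$. ∎

Conversely, for $K=\Phi'\Phi^n$, every matrix in $\rho(\Gamma[K])$ is congruent to $I$ modulo $n$. So the subgroups $\rho(\Gamma[K])$ define exactly the classical congruence topology on $GL_2(\mathbb Z)$.

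The quotients used in [BE] are $\Phi/K=F/R'R^n$, where $R=F'F^n$. They have exponent $n^2$ and abelianization $(\mathbb Z/n^2\mathbb Z)^2$. For $n\ge2$, a matrix of $GL_2(\mathbb Z)$ congruent to $I$ modulo $n^2$ has determinant $1$. For these $K$, Theorem 2 therefore gives

$$\rho(\Gamma[K])=\ker\big(GL_2(\mathbb Z)\to GL_2(\mathbb Z/n^2\mathbb Z)\big).$$

Under the identification $\operatorname{Out}(\Phi)\cong GL_2(\mathbb Z)$, this is the level formula proved in [BE].
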